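\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Hex{\mathbb{H}}
\def\Gr{{\mathbf G}}
\def\G{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Asymptotic expansions for the number of $A+B\ne C$ solutions in finite groups and a sharp bound for Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count triples of subsets $A,B,C$ of a group of order $N$ such that $AB\cap C=\emptyset$. For groups of prime order $p$ we show that, for every $k\ge2$, their number is
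$$
 3\cdot4^p+3p\,3^p+3\binom p2\sum_{j=2}^k m_j\la_j^p+O_k(p^2\la_{k+1}^p),
$$
where the $m_j$ are positive integers and the algebraic integers $\la_2>\la_3>\dots$ tend to the growth constant of independent sets in the hexagonal lattice. This proves a conjecture of Semchankau, Shabanov and Shkredov. For every finite group, abelian or not, we obtain an expansion with error $O((2+\eps)^N)$ and compute its leading terms. For every Latin square of order $N$ we prove the upper bound $3\cdot4^N+3N3^N+(4+o(1))N8^{N/2}$, in which the last term cannot be improved.
\end{abstract}

\section{Introduction}

Let $\Gr$ be a finite group of order $N$, and let $T(\Gr)$ be the number of triples $A,B,C\subseteq\Gr$ with $AB\cap C=\emptyset$. Take three disjoint copies $V_1,V_2,V_3$ of $\Gr$, and let $H_\Gr$ be the hypergraph whose edges are the triples $(x,y,z)\in V_1\times V_2\times V_3$ with $xyz=1$. Replacing $C$ by $C^{-1}$ shows that $T(\Gr)=i(H_\Gr)$. Here $i(\cdot)$ counts \emph{independent sets}, that is, sets of vertices containing no edge.

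\subsection{Related work: counting sum-free triples}

Cohen, Perkins, Sarantis and Tetali \cite{CPST} considered $H_\Gr$ for cyclic $\Gr$ in their study of regular linear hypergraphs with many independent sets. Semchankau, Shabanov and Shkredov \cite{SSS} proved that for all abelian groups
\begin{equation}\label{f:SSS}
 T(\Gr)=3\cdot4^N+3N3^N+O((3-c_*)^N)
\end{equation}
with an unspecified constant $c_*>0$. They expected that for prime order the formula can be continued indefinitely \cite[Remark 18]{SSS}.

\begin{conjecture}\label{conj}
For every $k\ge2$ there are polynomials $Q_2,\dots,Q_k$ and constants $3>\la_2>\dots>\la_k>c_*>0$ such that, for primes $p$,
$$
 T(\F_p)=3\cdot4^p+3p\,3^p+Q_2(p)\la_2^p+\dots+Q_k(p)\la_k^p+O((\la_k-c_*)^p).
$$
\end{conjecture}

The strongest earlier results known to us are due to Araujo, Balogh and Garcia \cite{ABG}. Put $\varphi=(1+\sqrt5)/2$. They proved that
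\begin{equation}\label{f:ABG}
 T(\F_p)=3\cdot4^p+3p\,3^p+3\binom p2\varphi^{2p}+3\binom p2(1+\sqrt2)^p+\rho(p),
\end{equation}
where $p^3\,2.38898^p\ll\rho(p)\ll p^3\,458^{p/7}$ and $458^{1/7}=2.3995\dots$. This gives Conjecture \ref{conj} for $k\le3$, but leaves the growth rate of the remainder undetermined. For abelian groups they bounded the error in \eqref{f:SSS} by $2^{(3/2+o(1))N}$, with refinements depending on the least prime factor of $N$.

\subsection{Statement of the results}

Our first result proves Conjecture \ref{conj} in full. The \emph{hexagonal lattice} $\Hex$ is the bipartite graph on two copies of $\Z^2$ in which $w$ in the first copy is joined to $w$, $w+e_1$, $w+e_2$ in the second. Let $\Hex_r$ be the subgraph induced by the two copies of $\{1,\dots,r\}^2$, and put
$$
 \kappa=\lim_{r\to\infty}i(\Hex_r)^{1/r^2}.
$$
Baxter's computations \cite{Baxter} give $\kappa\approx1.54644^2\approx2.3915$. The proofs do not use this numerical value.

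\begin{theorem}\label{t:prime}
There are positive integers $m_2,m_3,\dots$ and real algebraic integers $\la_2>\la_3>\dots$ with $\la_j\to\kappa$ such that, for every $k\ge2$ and all primes $p$,
$$
 T(\F_p)=3\cdot4^p+3p\,3^p+3\binom p2\sum_{j=2}^k m_j\la_j^p+O_k(p^2\la_{k+1}^p).
$$
\end{theorem}

Here $\la_2=\varphi^2$, $\la_3=1+\sqrt2$ and $m_2=m_3=1$, in agreement with \eqref{f:ABG}. The numbers $\la_3,\la_4,\dots$ are the Perron eigenvalues of explicit matrices.

Next let $\Gr$ be any finite group. Denote by $\mathcal M_k$ the family of maximal independent sets $M$ of $H_\Gr$ with $|M|>N+N/(k+1)$. Let $i_k(M)$ count the independent sets that have at most $k$ vertices in each of the three sets $V_j\setminus M$.

\begin{theorem}\label{t:general}
For fixed $k\ge1$ and $\eps>0$, uniformly over all finite groups,
$$
 T(\Gr)=\sum_{M\in\mathcal M_k}i_k(M)+O\big(2^{(1+1/(k+1)+\eps)N}\big).
$$
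\end{theorem}

The base of the error term can thus be taken arbitrarily close to $2$. We evaluate the sum for $k=3$. For $B\subseteq\Gr$ let
$$
 Z(B)=\#\{(A,C): AB\cap C=\emptyset\}=\sum_{A\subseteq\Gr}2^{N-|AB|}.
$$

\begin{theorem}\label{t:explicit}
Suppose that a group $\Gr$ of order $N$ has $\nu_j$ subgroups of index $j$ and $a_t$ elements of order $t$. Then
\begin{align*}
 T(\Gr)={}&3\cdot4^N+3N3^N+4\nu_2\,8^{N/2}
 +\frac{3N}2\sum_{t\ge2}a_t(\varphi^{2t}+\varphi^{-2t})^{N/t}\\
 &+27\nu_3\,16^{N/3}+6\nu_2N\,6^{N/2}+3\sum_{|B|=3}Z(B)+O(2.38^N).
\end{align*}
The implied constant is absolute, and $Z(B)\le15^{N/3}$ for $|B|=3$.
\end{theorem}

Finally, \eqref{f:SSS} needs no group structure. By the \emph{hypergraph of a Latin square} of order $N$ we mean a 3-partite 3-uniform hypergraph with parts $V_1,V_2,V_3$ of size $N$ in which any two vertices from different parts lie in exactly one edge.

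\begin{theorem}\label{t:Latin}
The hypergraph $H$ of any Latin square of order $N$ satisfies
$$
 -O(N^22^N)\le i(H)-3\cdot4^N-3N3^N\le(4+o(1))\,N\,8^{N/2}.
$$
The upper bound is attained asymptotically by $H_\Gr$ with $\Gr=(\Z/2\Z)^n$.
\end{theorem}

Section 2 contains the proof of Theorem \ref{t:prime}, which rests on a comparison of a graph with its double covers. Theorems \ref{t:general} and \ref{t:explicit} are proved in Section 3, independently of Section 2. Latin squares are treated in Section 4.

\section{The case of prime order}

For $\Gr=\F_p$, Theorem \ref{t:explicit} reads
\begin{equation}\label{f:reduction}
 T(\F_p)=3\cdot4^p+3p\,3^p+3\binom p2\varphi^{2p}+3\sum_{|B|=3}Z(B)+O(2.38^p).
\end{equation}
This special case is also contained in the proof of \eqref{f:ABG} in \cite{ABG}. Our task is to expand the last sum, whose terms count independent sets in cubic bipartite graphs.

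As in \cite{ABG}, we use two general bounds. The first is due to Ruozzi \cite{Ruozzi}; see \cite[Theorem 8.1]{Csikvari} for the explicit form. The second is due to Perarnau and Perkins \cite{PP}.

\begin{theorem}\label{t:cubic}
Let $\G$ be a cubic bipartite graph on $2m$ vertices. Then $i(\G)\ge2.388^m$. If $\G$ has no cycle of length four, then $i(\G)\le458^{m/7}<2.4^m$.
\end{theorem}

Given a graph $\G$ and a map $\sigma:E(\G)\to\Z/2\Z$, the \emph{double cover} $\G^\sigma$ has vertex set $V(\G)\times\Z/2\Z$, and $(u,s)$ is joined to $(v,s+\sigma(uv))$ for every edge $uv$. Call a closed walk in $\G$ \emph{twisted} if the sum of $\sigma$ along it is $1$, that is, if its lifts are not closed. Every twisted closed walk contains a twisted cycle.

The inequality $i(\G^\sigma)\le i(\G)^2$ for bipartite $\G$ is known \cite{Ruozzi,Csikvari}. We need to estimate the ratio from both sides. Identity \eqref{f:identity} below comes from the proof in \cite{Csikvari}, which extends Zhao's swapping argument \cite{Zhao}. The estimate following it is in the spirit of disagreement percolation \cite{BS}. Throughout this section
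$$
 \theta=64/81.
$$

\begin{lemma}\label{l:cover}
Let $\G$ be a cubic bipartite graph on $2m$ vertices, and put $\omega=i(\G^\sigma)/i(\G)^2$.
\begin{enumerate}
\item[(a)] If all twisted cycles have length at least $2\ell$, where $\ell>0$ is real, then
$$1-5m\theta^\ell/\ell\le\omega\le1.$$
\item[(b)] If there are $q$ twisted cycles of length at most $2n$ with pairwise disjoint closed neighbourhoods, then $\omega\le(1-2^{-8n})^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose two independent sets $I,J$ of $\G$ uniformly and independently at random. We claim that
\begin{equation}\label{f:identity}
 \omega=\Prob\big(\G[I\triangle J]\text{ has no twisted cycle}\big).
\end{equation}
For an independent set of $\G^\sigma$, let $U$ and $W$ be the sets of vertices of $\G$ with two and with exactly one preimage in it, respectively. Then $U$ is independent and no edge joins $U$ to $W$. Given such disjoint $U,W$, the independent sets producing them correspond to maps $s:W\to\Z/2\Z$ with $s(u)+s(v)=\sigma(uv)+1$ on all edges of $\G[W]$. All cycles have even length. Hence there are no such maps if $\G[W]$ has a twisted cycle, and otherwise there are $2^{c}$, where $c$ is the number of components of $\G[W]$. The case $\sigma=0$ shows that $2^c$ is also the number of pairs $(I,J)$ with $I\cap J=U$ and $I\triangle J=W$. This gives \eqref{f:identity}.

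(a) In a graph of maximum degree at most $3$, a vertex $v$ with a neighbour $u$ belongs to a uniform independent set with probability at most $4/9$. Indeed, let $x,y,z$ count the independent sets containing $v$, containing $u$, and containing neither. Then $x\le z$. Also $z\le4y$, as we can insert $u$ after deleting its at most two other neighbours. So $x/(x+y+z)\le4/9$.

Consider an induced cycle $v_1u_1\dots v_ru_r$ of $\G$. Conditioning on $v_1,\dots,v_{j-1}\in I$ amounts to deleting these vertices and their neighbours. For $j<r$ the edge $v_ju_j$ survives, so the conditional probability of $v_j\in I$ is at most $4/9$. For $j=r$ it is at most $1/2$. Thus
$$
 \Prob(v_1,\dots,v_r\in I)\le\tfrac98(4/9)^r,
$$
and the same holds for $u_1,\dots,u_r$. If the cycle lies in $I\triangle J$, then its vertices alternate between $I$ and $J$. This has probability at most $\frac{81}{32}(16/81)^r$.

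The graph $\G$ has at most $3m2^{2r-2}/(2r)$ cycles of length $2r$. A shortest twisted cycle in $\G[I\triangle J]$ is induced, since a chord would split it into two shorter cycles, one of them twisted. Therefore
$$
 1-\omega\le\sum_{r\ge\ell}\frac{243}{256}\cdot\frac mr\,\theta^r\le\frac{m\theta^\ell}{\ell(1-\theta)}\le\frac{5m\theta^\ell}{\ell}.
$$

(b) Let $X$ be the closed neighbourhood of one of the cycles, so that $|X|\le4n$. Condition on $I\setminus X$ and $J\setminus X$. Then $(I\cap X,J\cap X)$ is uniform on a set of at most $2^{8n}$ pairs, one of which consists of the two colour classes of the cycle. So the cycle lies in $I\triangle J$ with conditional probability at least $2^{-8n}$. The other cycles are disjoint from $X$, and the bound follows from \eqref{f:identity} by considering the cycles in turn.
\end{proof}

We apply the lemma to quotients of $\Hex$. By a \emph{lattice} we mean a subgroup $\La\le\Z^2$ of finite index modulo which $0,e_1,e_2$ are distinct. Then $\Hex/\La$ is a simple cubic bipartite graph. Put
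$$
 f(\La)=\frac{\ln i(\Hex/\La)}{[\Z^2:\La]},\qquad \|(x,y)\|=\max\{|x|,|y|,|x+y|\}.
$$
A closed walk of length $2r$ in $\Hex/\La$ lifts to a walk in $\Hex$ whose ends differ by some $w\in\La$, which we call its \emph{displacement}. Since $w$ is a sum of $r$ vectors from $\{0,\pm e_1,\pm e_2,\pm(e_1-e_2)\}$, we have $\|w\|\le r$.

If $\La'$ has index $2$ in $\La$, then $\Hex/\La'$ is a double cover of $\Hex/\La$, and the twisted walks are those with displacement outside $\La'$. Hence $f(\La')\le f(\La)$. If moreover all vectors of $\La\setminus\La'$ have norm at least $\ell$, then Lemma \ref{l:cover}(a) gives
\begin{equation}\label{f:step}
 f(\La)-f(\La')\le5\theta^\ell/\ell\qquad\text{whenever}\qquad5[\Z^2:\La]\,\theta^\ell/\ell\le1/2.
\end{equation}
Here we used $-\ln(1-x)\le2x$ for $0\le x\le1/2$.

In particular, $f(2^j\La)$ is non-increasing in $j$. To identify its limit, fix $r$ and tile $\Z^2$ by $r\times r$ squares. As $j\to\infty$, the squares inside a fundamental parallelogram of $2^j\La$ cover all but a vanishing proportion of it. Deleting the uncovered vertices and $O(r)$ edges per square turns $\Hex/2^j\La$ into disjoint copies of $\Hex_r$. Each deletion changes $i(\cdot)$ by a factor of at most $2$. So the limit is $r^{-2}\ln i(\Hex_r)+O(1/r)$ for every $r$. It follows that $\kappa$ exists and, by Theorem \ref{t:cubic}, that every lattice satisfies
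\begin{equation}\label{f:kappa}
 f(\La)\ge\lim_{j\to\infty}f(2^j\La)=\ln\kappa\ge\ln2.388.
\end{equation}

Call a set of integers $P=\{0,a,n\}$ with $0<a\le n/2$ and $\gcd(a,n)=1$ a \emph{pattern} of \emph{width} $n$. Define a matrix $D_P$ indexed by $\{0,1\}^n$ as follows. The entry in row $(s_0,\dots,s_{n-1})$ and column $(s_1,\dots,s_n)$ is $2$ if $s_0=s_a=s_n=0$, and $1$ otherwise. All remaining entries are $0$. Since $D_P^n$ has positive entries, $D_P$ has a simple eigenvalue $\la_P>0$ exceeding all the others in modulus.

Let $\pi(x,y)=ax+ny$ and $\La_t=\pi^{-1}(t\Z)$ for $t>n$. This lattice has index $t$. The graph $\Hex/\La_t$ consists of two copies of $\Z/t\Z$, with $x$ joined to $x+P$. Summing over the indicator function $s$ of a subset of the second copy, we find
\begin{equation}\label{f:trace}
 i(\Hex/\La_t)=\sum_{s}2^{\#\{x\,:\,s_x=s_{x+a}=s_{x+n}=0\}}=\tr D_P^t.
\end{equation}
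Hence $f(\La_t)\to\ln\la_P$ as $t\to\infty$. The chain $\La_t\supset\La_{2t}\supset\dots$ then shows that $f(\La_t)\ge\ln\la_P$ for all $t>n$.

The kernel of $\pi$ is generated by $w_0=(n,-a)$, and
\begin{equation}\label{f:norm}
 \|w_0\|=n,\qquad|\pi(x,y)|=|a(x+y)+(n-a)y|\le n\|(x,y)\|.
\end{equation}
So all vectors of $\La_t\setminus\La_{2t}$ have norm at least $t/n$, and Lemma \ref{l:cover}(a) yields
\begin{equation}\label{f:double}
 1-5n\theta^{t/n}\le\frac{\tr D_P^{2t}}{(\tr D_P^t)^2}\le1.
\end{equation}

For $P=\{0,1,2\}$ the characteristic polynomial of $D_P$ is $x(x-1)(x^2-2x-1)$, so $\la_P=1+\sqrt2$. If $n\ge3$ and $t>2n$, then $\pm a,\pm(n-a),\pm n$ are distinct modulo $t$, so $\Hex/\La_t$ has no cycle of length four. By Theorem \ref{t:cubic},
\begin{equation}\label{f:2.4}
 \la_P<2.4\qquad\text{for }n\ge3.
\end{equation}

The next statement is the main step. It says that the single number $\kappa$ separates the first eigenvalue of every $D_P$ from the rest of its spectrum. This prevents oscillating terms from appearing in the expansion.

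\begin{proposition}\label{p:spectrum}
Let $P$ be a pattern of width $n$.
\begin{enumerate}
\item[(a)] $\la_P>\kappa$.
\item[(b)] If $n\ge30$, then $\ln(\la_P/\kappa)\le20\theta^n/n$.
\item[(c)] Every other eigenvalue of $D_P$ has modulus less than $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $w_1$ with $\pi(w_1)=1$. Then $w_0,tw_1$ is a basis of $\La_t$. Let $\La'$ be generated by $2w_0$ and $tw_1$. Since $w_0=a(e_1-e_2)+(n-a)e_1$, every vertex of $\Hex/\La_t$ lies on a closed walk of length $2n$ with displacement $w_0$. This walk is twisted for the cover $\Hex/\La'$, so it contains a twisted cycle. The degrees are bounded, so we can greedily choose $\gg_n t$ such cycles with disjoint closed neighbourhoods. By \eqref{f:kappa} and Lemma \ref{l:cover}(b),
$$
 \ln\kappa\le f(\La')\le f(\La_t)-c_n,
$$
where $c_n>0$ does not depend on $t$. Let $t\to\infty$.

(b) Put $\La=\La_{n^2}$. By \eqref{f:norm}, its nonzero vectors have norm at least $n$. Pass from $2^j\La$ to $2^{j+1}\La$ in two steps of index $2$. In both steps we may take $\ell=2^jn$, and the larger lattice has index at most $2\ell^2$ in $\Z^2$. Since $\theta^{30}<10^{-3}$, we have $10\ell\theta^\ell\le1/2$ for $\ell\ge30$, so \eqref{f:step} applies. Together with \eqref{f:kappa} it gives
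$$
 \ln\la_P-\ln\kappa\le f(\La)-\ln\kappa\le\sum_{j\ge0}\frac{10\,\theta^{2^jn}}{2^jn}\le\frac{20\theta^n}n.
$$

(c) List the eigenvalues $\mu_1=\la_P,\mu_2,\dots$ with multiplicity, in order of decreasing modulus. By \eqref{f:double},
$$
 2\sum_{i<j}(\mu_i\mu_j)^t=(\tr D_P^t)^2-\tr D_P^{2t}=O_P\big(\la_P^{2t}\theta^{t/n}\big).
$$
So the Taylor series of $\sum_{i<j}(1-\mu_i\mu_jz)^{-1}$ converges for $|z|<\la_P^{-2}\theta^{-1/n}$. The poles of the summands cannot cancel. Hence $|\mu_1\mu_2|\le\la_P^2\theta^{1/n}$, that is,
$$
 |\mu_2|\le\la_P\theta^{1/n}<\la_Pe^{-0.2/n}.
$$
It remains to check that $\ln(\la_P/\kappa)\le0.2/n$. For $n\ge30$ this follows from (b). For $3\le n<30$, estimates \eqref{f:kappa} and \eqref{f:2.4} give $\ln(\la_P/\kappa)\le\ln(2.4/2.388)<0.006<0.2/n$. For $n=2$ we have $\ln(\la_P/\kappa)\le\ln(2.415/2.388)<0.1$.
\end{proof}

By (a) and (b), all the numbers $\la_P$ exceed $\kappa$, and for each $\eps>0$ only finitely many patterns have $\la_P>\kappa+\eps$. Their distinct values therefore form an infinite sequence $\la_3>\la_4>\dots$ tending to $\kappa$. By \eqref{f:2.4}, the value $\la_3=1+\sqrt2$ is attained only by $\{0,1,2\}$. Put
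$$
 \la_2=\varphi^2,\qquad m_2=m_3=1,\qquad m_j=2\,\#\{P:\la_P=\la_j\}\quad(j\ge4).
$$

\begin{proof}[Proof of Theorem \ref{t:prime}]
We may assume that $p$ is large in terms of $k$. The quantity $Z(B)$ is invariant under affine bijections of $\F_p$. By \eqref{f:trace}, it equals $\tr D_P^p$ whenever $B$ is an affine image of a pattern $P$ of width less than $p$.

Every three-element set $B$ is an affine image of a pattern of width $n\le2\sqrt p$. Indeed, we may assume $B=\{0,1,b\}$. The pigeonhole principle gives integers $x\ne0$ and $y$ with $|x|,|y|\le\sqrt p$ and $xb\equiv y\pmod p$. The set $\{0,x,y\}$ becomes a pattern after a translation, division by a common factor and possibly a reflection.

For this pattern $P$ and all $t\ge p$ we have $5n\theta^{t/n}\le10\sqrt p\,\theta^{\sqrt p/2}\le1/2$. By \eqref{f:double}, $f(\La_t)-f(\La_{2t})\le(\ln2)/(2t)$. Summing over $t=p,2p,4p,\dots$, we obtain the uniform bound
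\begin{equation}\label{f:uniform}
 Z(B)\le2\la_P^p.
\end{equation}

Let $\mathcal P$ be the finite set of patterns with $\la_P\ge\la_{k+1}$. We count their affine images. The affine orbit of an ordered triple $(b_0,b_1,b_2)$ of distinct elements has size $p(p-1)$ and is characterized by $(b_1-b_0)/(b_2-b_0)$. The six orderings of $\{0,a,n\}$ give the ratios
$$
 r,\quad1-r,\quad\frac1r,\quad\frac1{1-r},\quad\frac r{r-1},\quad\frac{r-1}r,\qquad\text{where }r=\frac an.
$$
The only value in $(0,1/2]$ among them is $r$, and it determines the pattern. The six ratios are distinct unless $r=1/2$, when they coincide in pairs. For large $p$, the distinct rational numbers arising from $\mathcal P$ remain distinct modulo $p$. Thus different patterns in $\mathcal P$ have no common affine image, the pattern $\{0,1,2\}$ has $\binom p2$ images, and every other pattern in $\mathcal P$ has $2\binom p2$.

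For the images of $P\in\mathcal P$, Proposition \ref{p:spectrum}(c) gives $Z(B)=\la_P^p+O_k(\kappa^p)$. For all other $B$, estimate \eqref{f:uniform} gives $Z(B)\le2\la_{k+2}^p$. Consequently
$$
 \sum_{|B|=3}Z(B)=\binom p2\sum_{j=3}^{k+1}m_j\la_j^p+O_k(p^3\la_{k+2}^p).
$$
Substituting this into \eqref{f:reduction} and using $\la_{k+1}>\la_{k+2}>\kappa>2.38$ proves the theorem.
\end{proof}

\begin{remark}
In \cite{SSS} the base $\la_j$ was expected to come from triples whose smallest set has $j$ elements. It was observed in \cite{ABG} that three-element sets already produce more than one exponential term. In fact they produce all the $\la_j$ with $j\ge3$. Since infinitely many bases exceed $\kappa$, no finite sum as in Conjecture \ref{conj} approximates $T(\F_p)$ to within $O(\kappa^p)$.
\end{remark}

\section{The case of an arbitrary group}

In this section and the next, $o(\cdot)$ refers to $N\to\infty$ and is uniform over all groups or Latin squares of order $N$. Hypergraph containers were first applied to this problem in \cite{ABG}. Part (a) of the following statement is a special case of the theorem of Saxton and Thomason \cite{ST}. Part (b) is the removal lemma of Kr\'al', Serra and Vena \cite{KSV}.

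\begin{theorem}\label{t:containers}
\begin{enumerate}
\item[(a)] In the hypergraph of a Latin square of order $N$ there are $2^{o(N)}$ vertex sets, called containers, such that each spans $o(N^2)$ edges and every independent set lies in one of them.
\item[(b)] A vertex set spanning $o(N^2)$ edges of $H_\Gr$ can be made independent by removing $o(N)$ vertices.
\end{enumerate}
\end{theorem}

In place of Kneser's theorem we use results of Kemperman \cite{Kemperman} and Olson \cite{Olson}, respectively, which hold in every group.

\begin{theorem}\label{t:KO}
Let $X,Y$ be finite nonempty subsets of a group.
\begin{enumerate}
\item[(a)] Every element of $XY$ has at least $|X|+|Y|-|XY|$ representations as $xy$ with $x\in X$, $y\in Y$.
\item[(b)] Either $|XY|\ge|X|+|Y|/2$, or $XYY^{-1}Y=XY$.
\end{enumerate}
\end{theorem}

We also need a variant of Kahn's bound \cite{Kahn}. The proof follows the approach of Lubetzky and Zhao \cite{LZ}.

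\begin{lemma}\label{l:Kahn}
A bipartite graph $\G$ with $n$ vertices, $e$ edges and maximum degree at most $r\ge1$ satisfies
$$
 i(\G)\le2^n\Big(\frac{2^{r+1}-1}{4^r}\Big)^{e/r^2}\le2^{\,n-e(r-1)/r^2}.
$$
\end{lemma}

\begin{proof}
Let $S$ be a uniformly random subset of one class. For a vertex $x$ of the other class, put $F_x=1$ if $x$ has no neighbour in $S$, and $F_x=1/2$ otherwise. Then $i(\G)=2^n\,\E\prod_xF_x$. Each coordinate of $S$ affects at most $r$ factors, so the generalized H\"older inequality \cite{Finner} gives $\E\prod_xF_x\le\prod_x(\E F_x^r)^{1/r}$. If $x$ has degree $d$, then $\E F_x^r=2^{-r}+(1-2^{-r})2^{-d}$. This function of $d$ is log-convex and equals $1$ at $d=0$, so it is at most $((2^{r+1}-1)/4^r)^{d/r}$ for $d\le r$. Now multiply over $x$.
\end{proof}

For a maximal independent set $M$ of $H_\Gr$, write $M_j=M\cap V_j$ and $\delta(M)=|M|-N$. The \emph{link} of a vertex $v$ in $M$ is the set of pairs in $M$ forming an edge with $v$. Every link is a matching, and the links of different vertices have no pair in common.

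\begin{lemma}\label{l:link}
The link in $M$ of any $v\notin M$ has at least $\delta(M)$ pairs. In particular $\delta(M)\le N$, and $|M\cap M'|\le N$ for any other maximal independent set $M'$.
\end{lemma}

\begin{proof}
The equation $xyz=1$ is invariant under cyclic shifts, so we may assume $v\in V_3$. Maximality gives $v^{-1}\in M_1M_2$, and independence gives $|M_1M_2|\le N-|M_3|$. The first claim now follows from Theorem \ref{t:KO}(a). A link has at most $N$ pairs, so $\delta(M)\le N$. Finally, $M'$ contains some $v\notin M$, and so it omits a vertex from every pair in the link of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
Apply Theorem \ref{t:containers}(b) to each container and extend the result to a maximal independent set. We obtain a family $\mathcal F$ of $2^{o(N)}$ maximal independent sets such that every independent set $I$ satisfies $|I\setminus M|=o(N)$ for some $M\in\mathcal F$. If $I\in\mathcal M_k$ and $N$ is large, then $|I\cap M|>N$, so $I=M$ by Lemma \ref{l:link}. Hence
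\begin{equation}\label{f:few}
 |\mathcal M_k|\le2^{o(N)}.
\end{equation}

Put $r=k+1$. We first bound the number of independent sets $I$ that the sum in the theorem misses. There are $2^{o(N)}$ choices of $M\in\mathcal F$ and of $I\setminus M$ as above, and it remains to choose $I\cap M$. If $M\notin\mathcal M_k$, there are at most $2^{N+N/r}$ choices. If $M\in\mathcal M_k$, then $I\setminus M$ contains $r$ vertices of one part. The union of their links is a bipartite graph on $M$ with maximum degree at most $r$ and, by Lemma \ref{l:link}, at least $r\delta(M)$ edges. The set $I\cap M$ is independent in this graph. By Lemma \ref{l:Kahn}, the number of choices is at most
$$
 2^{N+\delta(M)-\delta(M)(r-1)/r}\le2^{N+N/r}.
$$
So at most $2^{N+N/r+o(N)}$ sets are missed.

A set counted by both $i_k(M)$ and $i_k(M')$, where $M\ne M'$, has at most $6k$ vertices outside $M\cap M'$. By Lemma \ref{l:link} and \eqref{f:few}, the total overcount is at most $2^{N+o(N)}$.
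\end{proof}

\begin{lemma}\label{l:M3}
The family $\mathcal M_3$ consists of the three sets $V_i\cup V_j$, of $4\nu_2$ sets of size $3N/2$ whose parts are cosets of one subgroup of index $2$, and of $27\nu_3$ sets of size $4N/3$.
\end{lemma}

\begin{proof}
The sets $V_i\cup V_j$ are exactly the maximal independent sets with an empty part. Let $M\in\mathcal M_3$ have nonempty parts, and put $\delta=\delta(M)>N/4$. By cyclic symmetry assume that $M_2$ is a smallest part, so $|M_2|\le(N+\delta)/3<2\delta$. Let $S=M_1M_2$. By maximality $M_3=(\Gr\setminus S)^{-1}$, whence
$$
 |S|=|M_1|+|M_2|-\delta<|M_1|+|M_2|/2.
$$
Theorem \ref{t:KO}(b) gives $SK=S$, where $K$ is the subgroup generated by $M_2^{-1}M_2$. Take $y\in M_2$. Then $M_2\subseteq yK$, $M_1\subseteq Sy^{-1}$ and $(Sy^{-1})(yK)=S$. By maximality,
\begin{equation}\label{f:M}
 (M_1,M_2,M_3)=\big(Sy^{-1},\ yK,\ (\Gr\setminus S)^{-1}\big).
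\end{equation}
Thus $\delta=|K|$. As $\emptyset\ne S\ne\Gr$, the index of $K$ is $2$ or $3$.

Conversely, let $K$ have index $2$ or $3$, and let $S$ be a nonempty proper union of its left cosets. Then \eqref{f:M} defines an independent set, depending only on $S$ and $yK$. It is maximal, because $|M_1M_2|=N-|M_3|$, $|M_2M_3|=N-|M_1|$ and $|M_3M_1|\ge\max\{|M_1|,|M_3|\}=N-|M_2|$.

For index $2$ we obtain the four triples of cosets of $K$ whose product is not $K$. This family is invariant under cyclic shifts. For index $3$, exactly one part has size $2N/3$. The sets in which this part is $M_3$ correspond bijectively to the choices of $K$ and of two left cosets $S$ and $yK$. There are $9\nu_3$ of them, and cyclic shifts give $27\nu_3$ sets in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
Apply Theorem \ref{t:general} with $k=3$, noting that $2^{5/4}<2.38$. We compute $i_3(M)$ for each type in Lemma \ref{l:M3}. In every case there are $O(N^9)$ choices of $I\setminus M$.

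For $M=V_i\cup V_j$ we have $i_3(M)=\sum_{|B|\le3}Z(B)$. Here $Z(B)$ is the number of independent sets in the $|B|$-regular bipartite graph joining $x$ to $xB$. It equals $4^N$ for $B=\emptyset$ and $3^N$ for $|B|=1$, and it is at most $15^{N/3}$ for $|B|=3$ by Lemma \ref{l:Kahn}. If $B=\{b,b'\}$ and $b'b^{-1}$ has order $t$, the graph is a union of $N/t$ cycles of length $2t$. As in \cite{ABG}, this gives $Z(B)=(\varphi^{2t}+\varphi^{-2t})^{N/t}$, and there are $Na_t/2$ such sets $B$.

Let $|M|=3N/2$. The link of each of the $3N/2$ vertices outside $M$ is a perfect matching between two parts of $M$. So exactly $\frac{3N}2\,3^{N/2}2^{N/2}$ independent sets have one vertex outside $M$. Two outside vertices in the same part leave at most $2^{N/2}7^{N/4}$ choices for $I\cap M$, by Lemma \ref{l:Kahn}. Two outside vertices in different parts leave at most $5^{N/2}$ choices, since their links form $N/2$ disjoint paths on three vertices. Hence
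$$
 i_3(M)=8^{N/2}+\tfrac{3N}2\,6^{N/2}+O(2.31^N).
$$

Let $|M|=4N/3$. By Lemma \ref{l:link}, one outside vertex leaves at most $2^{4N/3}(3/4)^{N/3}=12^{N/3}$ choices for $I\cap M$. Hence $i_3(M)=16^{N/3}+O(2.31^N)$.

Adding these contributions gives the formula. By \eqref{f:few}, the errors sum to $O(2.38^N)$.
\end{proof}

\section{The case of a Latin square}

We now have neither subgroups nor Theorem \ref{t:KO}. Instead we show that the relevant containers behave like homomorphisms to $\{\pm1\}$, and that different ones are almost orthogonal.

\begin{proof}[Proof of Theorem \ref{t:Latin}]
There are $3\cdot4^N+3N3^N+O(N^22^N)$ independent sets with at most one vertex in some part. This proves the lower bound. The claim about $(\Z/2\Z)^n$ follows from Theorem \ref{t:explicit}, since there $\nu_2=N-1$. Call an independent set \emph{proper} if it has at least two vertices in every part. We must show that there are at most $(4+o(1))N8^{N/2}$ proper sets.

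\smallskip
\emph{Step 1: two facts about parity.} For a vertex set $W$, write $|W\cap V_j|=w_j=N/2+u_j$. Let $E_j$ be the number of edges with exactly $j$ vertices in $W$. Put $s(W)=(E_1+E_3)/N$, so that $s(W\triangle W')\le s(W)+s(W')$. Double counting gives $E_1+2E_2+3E_3=N|W|$ and $E_2+3E_3=\sum_{i<j}w_iw_j$. Eliminating $E_2$, we get
\begin{equation}\label{f:size}
 N\Big(|W|-\frac{3N}2\Big)=3E_3-E_1-2\sum_{i<j}u_iu_j.
\end{equation}

Let $\chi_W$ equal $-1$ on $W$ and $1$ elsewhere, and let $\alpha_j=-2u_j/N$ be its mean on $V_j$. Any two vertices of a uniformly random edge are independent and uniform in their parts. Hence $|\alpha_i\alpha_j-\alpha_l|\le2s(W)/N$ for $\{i,j,l\}=\{1,2,3\}$. In particular, $\alpha=\max_j|\alpha_j|$ satisfies $\alpha(1-\alpha)\le2s(W)/N$.

Suppose that $s(W)=o(N)$. Then either $\alpha\le4s(W)/N$, in which case we call $W$ \emph{balanced}, or $\alpha=1-o(1)$. In the second case $\alpha_1\alpha_2\alpha_3=1-o(1)$, so $W$ differs in $o(N)$ vertices from one of the four sets $\emptyset$ and $V_i\cup V_j$.

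\smallskip
\emph{Step 2: discarding containers.} Let $\eps=\eps(N)\ge N^{-1/2}$ tend to zero sufficiently slowly. Theorem \ref{t:containers}(a) gives at most $2^{\eps N/2}$ containers, each spanning at most $\eps^2N^2$ edges. By Lemma \ref{l:Kahn}, a container with some $w_j<\eps N$ holds at most $2^{\eps N}7^{N/2}$ proper sets. Discard these containers and those of size at most $(3/2-\eps)N$. This loses $o(8^{N/2})$ proper sets.

For a remaining container $W$, the inequality $E_3\ge w_l(w_i+w_j-N)$ gives $w_i+w_j\le(1+\eps)N$ for all $i\ne j$. As $|W|>(3/2-\eps)N$, all $u_j$ are $o(N)$. Then \eqref{f:size} gives $s(W)=o(N)$. By Step 1, the symmetric difference of two remaining containers has size either $o(N)$ or at least $(3/2-o(1))N$. So the relation $|W\triangle W'|<N$ divides them into equivalence classes.

\smallskip
\emph{Step 3: one set for each class.} Let $d_W(v)$ be the number of edges through $v$ whose other two vertices lie in $W$. Note that $|d_W(v)-d_{W'}(v)|\le|W\triangle W'|$. Choose a member $W_0$ of a class, and define the \emph{representative} of the class by
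$$
 W=\{v: d_{W_0}(v)\le N/200\}.
$$
All but $o(N)$ vertices $v$ lie in only $o(N)$ edges that meet $W_0$ in an odd number of vertices. For such $v$ we have $d_{W_0}(v)=o(N)$ if $v\in W_0$, and $d_{W_0}(v)=N/2+o(N)$ otherwise. Hence $|W\triangle W_0|=o(N)$. It follows that $s(W)=o(N)$, that $W$ is balanced, and that representatives of different classes differ in at least $N$ vertices.

If $v\notin W$ and $W_1$ is a container in the class, then $d_{W_1}(v)\ge N/400$. So at most $2^{|W_1|}(3/4)^{N/400}$ independent subsets of $W_1$ contain $v$. Summing over all $v$ and all remaining containers, we see that all but $o(8^{N/2})$ proper sets lie in a representative.

The degrees in $H[W]$ are at most $N/100$, so $H[W]$ contains at least $33E_3/N$ disjoint edges. Therefore
$$
 i(H[W])\le2^{|W|}(7/8)^{33E_3/N}\le2^{|W|-4E_3/N}.
$$
Since $W$ is balanced, $|u_j|\le2s(W)$. Now \eqref{f:size} gives
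\begin{equation}\label{f:weight}
 i(H[W])\le2^{3N/2-s(W)+24s(W)^2/N}\le8^{N/2}\,2^{-s(W)/2}.
\end{equation}

\smallskip
\emph{Step 4: counting representatives.} Let $R(s)$ be the number of representatives with $s(W)\le s$. By Step 1, for each representative $W$ there are at most three other representatives $W'$ such that $W\triangle W'$ is not balanced. So among those counted by $R(s)$ we can select $R\ge R(s)/4$ with pairwise balanced symmetric differences. The restrictions of their functions $\chi_W$ to $V_1$ are vectors in $\{\pm1\}^N$, with pairwise inner products at most $8s$ in modulus.

We bound $R$ by the moment argument of Welch \cite{Welch}. Assume $R\ge1$, and choose two of these vectors $\chi,\chi'$ uniformly and independently. For an integer $1\le r\le N$,
$$
 \frac{N^{2r}}R+(8s)^{2r}\ge\E\langle\chi,\chi'\rangle^{2r}
 =\sum_{x_1,\dots,x_{2r}\in V_1}\big(\E\,\chi(x_1)\cdots\chi(x_{2r})\big)^2\ge\binom Nr\,r!^2.
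$$
In the last step we kept the tuples whose first half has distinct entries and whose second half is a permutation of the first. The choice $r=1$ gives $R(N^{1/3})\le(4+o(1))N$.

For $N^{1/3}\le s=o(N)$ take $r=\lceil1000s^2/N\rceil$. Then $\binom Nr\,r!^2\ge(rN/e^2)^r\ge2(8s)^{2r}$, so $R\le2(e^2N/r)^r$. Uniformly in this range,
$$
 \ln R(s)\ll(1+s^2/N)\ln(N/s)=o(s).
$$
Thus the representatives with $s(W)>N^{1/3}$ contribute $o(1)$ to $\sum_W2^{-s(W)/2}$, and the whole sum is at most $(4+o(1))N$. Together with \eqref{f:weight}, this gives the required bound on the number of proper sets.
\end{proof}

\end{document}
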